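\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{convention}[subsubsection]{Convention}

\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ub}{\underline{b}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Relative left properness of colored operads by a retract argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

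\begin{abstract}
Hackney, Robertson and Yau proved that weak equivalences between $\Sigma$-cofibrant colored operads are stable under pushout along cofibrations. We give a proof that uses no trees. A single lifting argument shows that the pushed-out map is a retract of a weak equivalence of left modules.
\end{abstract}

\maketitle

\section{Introduction}

A pushout of operads is hard to write down, but its algebras are easy to describe. An operation of $P\amalg_A B$ is an equivalence class of trees decorated by $P$ and $B$. An algebra over $P\amalg_A B$ is just an object with actions of $P$ and $B$ that agree on $A$.

The purpose of this paper is to use the second description to prove the main theorem of Hackney, Robertson and Yau \cite{hry}, which says that $\fC$-colored operads are \textbf{relatively left proper}. That is, if $f\colon A\to B$ is a weak equivalence between $\Sigma$-cofibrant operads and $A\to P$ is a cofibration, then $g\colon P\to Q=P\amalg_A B$ is again a weak equivalence between $\Sigma$-cofibrant operads (Theorem~\ref{main}). This is what allows homotopy pushouts to be computed from small operads, such as the associative operad, without first resolving them.

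The argument runs as follows. By the classical comparison of $A$-algebras with $B$-algebras, the left $A$-module $P$ has a resolution $E$ that maps by a weak equivalence $e$ to a left $B$-module $N$ lying over $Q$. Because $A\to P$ is a cofibration, the action of $A$ on $e$ extends to an action of $P$. Now both $P$ and $B$ act on $N$, so $Q$ does. Since an operad is free as a left module over itself, it follows that $g$ is a retract of $e$.

\medskip
\noindent\textbf{Related Work.}
For one color, relative left properness goes back to Spitzweck \cite{spitzweck}; see also Fresse \cite[12.2.B]{fresse-book} and, for nonsymmetric operads, Muro \cite{muro}. The proof in \cite{hry} has five ingredients: a filtration of cell attachments of algebras, taken from White and Yau \cite{wy}; its description by marked trees in the case of the operad of operads; a decomposition of the automorphism groups of these trees; a pushout product lemma for semidirect products; and a gluing induction. We keep the first and the last, which already belong to the theory of algebras, and prove them in full. The other three are replaced by Lemma~\ref{lifting}. In particular, we never decompose $A\to P$ into cells, and we use its lifting property exactly once.

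The other approaches we know also analyze free extensions of operads, by means of graphs \cite{hry2}, classifiers of polynomial monads \cite{bb}, or enveloping operads \cite{carmona}. They cover structures other than operads, which our argument does not. We have not found the retract argument in the literature.

\medskip
\noindent\textbf{Acknowledgments.}
Both tools used here are due to others. Section~\ref{constants} is an account of the Comparison Theorem of Berger and Moerdijk \cite[Section 4]{bm07} and follows their induction on enveloping operads; for its filtration see also \cite{em,harper,wy}. Transferring structure by lifting against the endomorphism operad of a diagram is a method of Rezk \cite{rezk} and Berger and Moerdijk \cite[3.5]{bm03}. It was developed further by Fresse \cite{fresse-props} and Yalin \cite{yalin}, and applied to left modules by Harper and Hess \cite[Section 5]{hh}. Lemma~\ref{lifting} is a relative version of it.

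\section{Colored Operads, Algebras and Left Modules}

This section fixes notation and lists the general facts that we use.

\subsection{The Base Category}

\begin{convention}\label{standing}
Throughout, $\M$ is a closed symmetric monoidal model category with cofibrant unit. It is cofibrantly generated, and the domains of the generating (acyclic) cofibrations are small relative to all of $\M$.
\end{convention}

Every monoidal model category that is \emph{nice} in the sense of \cite{hry} satisfies these conditions. Diagram categories carry the projective model structure unless we say otherwise. Besides the small object argument \cite[2.1.14]{hovey}, we use two standard facts.

\begin{itemize}
\item \textbf{Ken Brown's Lemma} \cite[1.1.12]{hovey}. A functor that sends acyclic cofibrations to weak equivalences preserves weak equivalences between cofibrant objects.
\item \textbf{Gluing} \cite[5.2.6, 5.1.6]{hovey}. An objectwise weak equivalence between two diagrams of cofibrant objects induces a weak equivalence of colimits if the diagrams are spans whose first legs are cofibrations, or continuous transfinite sequences of cofibrations.
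\end{itemize}

\subsection{Operads and Algebras}

Fix a set $\fC$ of colors, and let $\Sigma_\fC$ be the groupoid of finite sequences $\uc=(c_1,\dots,c_n)$ of colors and their permutations. A \textbf{symmetric sequence} is a functor $A\colon\Sigma_\fC^{\mathrm{op}}\times\fC\to\M$, and an \textbf{operad} is a monoid for the circle product $\circ$ of symmetric sequences. An operad is \textbf{$\Sigma$-cofibrant} if its symmetric sequence is cofibrant, that is, if each $A(\uc;d)$ is cofibrant in $\M^{\Aut(\uc)}$.

Operads, and algebras over a given operad, form complete and cocomplete categories in which limits, filtered colimits and reflexive coequalizers are computed entrywise. Their weak equivalences and fibrations are also defined entrywise. A \textbf{cofibration} of operads is a map with the left lifting property against acyclic fibrations. For nice $\M$ these are the classes of the model structure in \cite{hry}.

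Let $\V$ be a symmetric monoidal category with a strong symmetric monoidal functor $\M\to\V$, such that each $-\otimes U\colon\M\to\V$ has a right adjoint $\Map(U,-)$. For $X\in\V^\fC$ put
\[
X_{\uc}=X_{c_1}\otimes\dots\otimes X_{c_n},\qquad \End(X)(\uc;d)=\Map(X_{\uc},X_d).
\]
An \textbf{$A$-algebra} in $\V$ is an object $X\in\V^\fC$ with an operad map $A\to\End(X)$. A map of $A$-algebras is the same thing as an $A$-algebra in the arrow category $\Arr(\V)$, with its levelwise tensor product.

\begin{remark}\label{actions}
It follows that an action of a colimit of operads, on an object or on a map, amounts to compatible actions of the operads in the diagram.
\end{remark}

\subsection{Left Modules}\label{modules}

Give $\Seq=\M^{\Sigma_\fC^{\mathrm{op}}}$ the Day convolution product, and let $F_{\uc}\colon\M\to\Seq$ be left adjoint to evaluation at $\uc$. The generating (acyclic) cofibrations of $\Seq$ are the images of those of $\M$ under the functors $F_{\uc}$, and
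\[
F_{\ub}K\otimes F_{\uc}L\cong F_{(\ub,\uc)}(K\otimes L).
\]
The pushout product axiom can be checked on generators \cite[4.2.5]{hovey}, so $\Seq$ again satisfies Convention~\ref{standing}. The functor $F_\varnothing$ is strong symmetric monoidal and left Quillen. We use it to regard operads in $\M$ as operads in $\Seq$. This preserves $\Sigma$-cofibrant operads and weak equivalences between them.

The model category $\Seq^\fC$ is that of symmetric sequences. An $A$-algebra in $\Seq$ is called a \textbf{left $A$-module}, and the free one on $X$ is $A\circ X$. Let $I$ be the unit for $\circ$, which is a cofibrant symmetric sequence. Then $A=A\circ I$ is the free left $A$-module on its unit $\eta_A\colon I\to A$.

\section{Relative Left Properness by Retraction}

We first compare algebras over weakly equivalent operads. We then prove the lifting lemma and deduce the theorem.

\subsection{Adjoining Constants}\label{constants}

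The results of this subsection are classical, and a reader who knows Proposition~\ref{comparison} may skip it.

\begin{definition}
Let $A$ be an operad and $a$ a color, and let $i\colon K\to L$ and $\alpha\colon K\to A(\varnothing;a)$ be maps in $\M$. We write $A[i,\alpha]$ for the universal operad $A'$ under $A$ with a map $L\to A'(\varnothing;a)$ extending $\alpha$.
\end{definition}

For $S\subseteq\{1,\dots,k\}$, let $L_S$ be the $k$-fold tensor product with $K$ in the positions in $S$ and $L$ elsewhere. The $k$-fold pushout product of $i$ is the $\Sigma_k$-equivariant map
\[
i^{\square k}\colon U_k=\colim_{S\neq\varnothing}L_S\longrightarrow L^{\otimes k}.
\]

\begin{lemma}\label{filtration}
Fix $(\uc;d)$. Put $G=\Aut(\uc)$ and $D_k=A(\uc,a,\dots,a;d)$, with $k$ added copies of $a$. Then $A(\uc;d)\to A[i,\alpha](\uc;d)$ is the composite of a sequence $T_0\to T_1\to\cdots$ in $\M^G$ in which $T_{k-1}\to T_k$ is a pushout of $D_k\otimes_{\Sigma_k}i^{\square k}$. The pushout squares are natural in $(A,\alpha)$.
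\end{lemma}

\begin{proof}
Composition in $A$ and concatenation of the factors $L$ make
\[
A[L](\uc;d)=\coprod_{k\geq0}D_k\otimes_{\Sigma_k}L^{\otimes k}
\]
into an operad. An operad map $A\to O$ and a map $L\to O(\varnothing;a)$ extend uniquely to an operad map $A[L]\to O$, by composing in $O$. Hence $A[i,\alpha]$ is the coequalizer of the two maps $A[K\amalg L]\rightrightarrows A[L]$ induced by $i$ and by $\alpha$. This coequalizer is reflexive, so it is computed entrywise. Since $(K\amalg L)^{\otimes k}=\coprod_S L_S$, a map out of $A[i,\alpha](\uc;d)$ is a family of $\Sigma_k$-invariant maps $\varphi_k$ out of $D_k\otimes L^{\otimes k}$ such that
\begin{equation}\label{relation}
\varphi_k\, i_S=\varphi_{k-|S|}\,\alpha_S\quad\text{on } D_k\otimes L_S,
\quad\text{for all } S\subseteq\{1,\dots,k\}.
\end{equation}
Here $i_S$ applies $i$ to the factors $K$, while $\alpha_S$ applies $\alpha$ to them and composes the results into the corresponding inputs of $D_k$.

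Let $T_m$ be the universal target of such a family indexed by $k\leq m$. Then $T_0=A(\uc;d)$ and $\colim T_m=A[i,\alpha](\uc;d)$. Consider the maps
\[
\varphi_{m-|S|}\,\alpha_S\colon D_m\otimes L_S\to T_{m-1},\qquad S\neq\varnothing .
\]
They are compatible with each inclusion $S\subseteq S'$, by \eqref{relation} for $k=m-|S|$ and associativity in $A$. They are compatible with permutations, by equivariance in $A$. So they define a map $D_m\otimes_{\Sigma_m}U_m\to T_{m-1}$. For $k=m$, condition \eqref{relation} says exactly that $\varphi_m$ agrees on $D_m\otimes_{\Sigma_m}U_m$ with the given map out of $T_{m-1}$. Thus $T_m$ is the stated pushout. All of this is $G$-equivariant and natural.
\end{proof}

\begin{lemma}\label{onecell}
Let $f\colon A\to B$ be a weak equivalence between $\Sigma$-cofibrant operads, and let $i$ be a cofibration. Then $A\to A[i,\alpha]$ and $B\to B[i,f\alpha]$ are cofibrations of symmetric sequences, acyclic if $i$ is, and $A[i,\alpha]\to B[i,f\alpha]$ is a weak equivalence.
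\end{lemma}

\begin{proof}
Replacing $i$ by its pushout along $\alpha$ changes neither operad, so we may assume that $K=A(\varnothing;a)$, which is cofibrant. By the pushout product axiom, $i^{\square k}$ is then a cofibration between cofibrant objects of $\M$, acyclic if $i$ is. Restriction to a subgroup sends generating cofibrations to coproducts of generating cofibrations, so $D_k$ is cofibrant in $\M^{G\times\Sigma_k}$.

Let $r$ be a fibration in $\M^G$, and suppose that $r$ or $i$ is acyclic. The pullback-hom of $i^{\square k}$ and $r$ is an acyclic fibration in $\M$, hence in $\M^{G\times\Sigma_k}$, so $\varnothing\to D_k$ lifts against it. By adjunction, $D_k\otimes_{\Sigma_k}i^{\square k}$ lifts against $r$. The same holds for $B$, and Lemma~\ref{filtration} gives the first claim.

For $U=U_k$ or $L^{\otimes k}$, the functor $-\otimes_{\Sigma_k}U\colon\M^{G\times\Sigma_k}\to\M^G$ is left Quillen, because $\Hom(U,-)$ preserves fibrations and acyclic fibrations. By Ken Brown's Lemma, $f$ induces a weak equivalence between cofibrant objects on each $D_k\otimes_{\Sigma_k}U$. By gluing, it does so on each $T_k$ and on their colimit.
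\end{proof}

A \textbf{cell $A$-algebra} is one obtained from the initial algebra $A(\varnothing;-)$ by a transfinite composite of pushouts of free maps $A\circ i$, where each $i$ is a cofibration of $\M$ placed in a single color. By the small object argument, every $A$-algebra receives an acyclic fibration from a cell algebra. For $f\colon A\to B$, let $f_!$ be the left adjoint of restriction. It sends $A\circ i$ to $B\circ i$, so it preserves cell algebras.

\begin{proposition}\label{comparison}
Let $f\colon A\to B$ be a weak equivalence between $\Sigma$-cofibrant operads, and let $Z$ be a cell $A$-algebra.
\begin{enumerate}
\item $Z$ is cofibrant in $\M^\fC$, and the unit $Z\to f_!Z$ is a weak equivalence.
\item Every map of $A$-algebras out of $Z$ factors, through a cell algebra, as a weak equivalence followed by a fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_\beta$ be the stages of $Z$. We construct operads $A_\beta$ whose algebras are the $A$-algebras under $Z_\beta$, starting with $A_0=A$ and taking colimits at limit ordinals. Given $A_\beta$, a comparison of initial algebras shows that $A_\beta(\varnothing;-)=Z_\beta$. So the next cell $i\colon K\to L$ is attached along a map $\alpha\colon K\to A_\beta(\varnothing;a)$, and we put $A_{\beta+1}=A_\beta[i,\alpha]$. These operads have the required algebras by Remark~\ref{actions}.

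By the same remark, the algebras over $B_\beta=A_\beta\amalg_A B$ are the $B$-algebras under $f_!Z_\beta$, and in arity zero $f_\beta\colon A_\beta\to B_\beta$ is the unit $Z_\beta\to f_!Z_\beta$. Also $B_{\beta+1}=B_\beta[i,f_\beta\alpha]$. Using Lemma~\ref{onecell} at successors and gluing at limits, we find that every $f_\beta$ is a weak equivalence between $\Sigma$-cofibrant operads. In arity zero this is (1).

Lemma~\ref{onecell} also shows that $Z_\beta\to Z_{\beta+1}$ is an acyclic cofibration in $\M^\fC$ whenever $i$ is acyclic. So (2) follows from the small object argument for the free maps on the generating acyclic cofibrations.
\end{proof}

\subsection{The Lifting Lemma}

We give $\Arr(\Seq)$ the model structure with levelwise cofibrations and weak equivalences \cite[5.1.3]{hovey}. A map $(p,q)\colon e\to g$, that is, a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{E\ar[r]^e\ar[d]_p & N\ar[d]^q\\ X\ar[r]^g & Y,}}
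\end{equation}
is a fibration when $q$ and $E\to X\times_Y N$ are fibrations. The action of $\M$ on $\Arr(\Seq)$ satisfies the pushout product axiom, since it does so levelwise. By adjunction, the pullback-hom of a cofibration and a fibration, formed with $\Map$, is a fibration in $\M$, acyclic if either of the two maps is.

\begin{lemma}\label{lifting}
Let $A\to P$ be a cofibration of operads and $g$ a map of left $P$-modules. Let \eqref{square} be a square of left $A$-modules in which
\begin{itemize}
\item $e$ is a weak equivalence between cofibrant symmetric sequences,
\item $p$ is an acyclic fibration, and
\item $q$ and $E\to X\times_Y N$ are fibrations.
\end{itemize}
Then the actions of $A$ on $E$ and $N$ extend to actions of $P$ that make \eqref{square} a square of left $P$-modules.
\end{lemma}

\begin{proof}
Regard $\pi=(p,q)\colon e\to g$ as a fibration in $\Arr(\Seq)^\fC$. Form the operad $R=P\times_{\End(g)}\End(\pi)$, whose entries are
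\[
R(\uc;d)=P(\uc;d)\times_{\Map(e_{\uc},\,g_d)}\Map(e_{\uc},e_d).
\]
The action of $A$ on $\pi$ is a map $A\to R$ over $P$, and we must extend it to a section of $R\to P$. As $A\to P$ is a cofibration, it suffices to show that $R\to P$ is an acyclic fibration.

Fix $(\uc;d)$. For an object $u$ of $\Arr(\Seq)$ over $g_{\uc}$, put
\[
\Phi(u)=P(\uc;d)\times_{\Map(u,\,g_d)}\Map(u,e_d).
\]
For $j\colon u\to v$, the map $\Phi(v)\to\Phi(u)$ is a base change of the pullback-hom of $j$ and $\pi_d$. So $\Phi$ takes (acyclic) cofibrations to (acyclic) fibrations. Apply $\Phi$ to the maps
\[
\varnothing\longrightarrow\id_{E_{\uc}}\xrightarrow{\ (\id,\,e_{\uc})\ }e_{\uc}
\]
to obtain
\[
R(\uc;d)=\Phi(e_{\uc})\longrightarrow\Phi(\id_{E_{\uc}})\longrightarrow\Phi(\varnothing)=P(\uc;d).
\]
The composite is a fibration because $e_{\uc}$ is cofibrant. The map $e_{\uc}\colon E_{\uc}\to N_{\uc}$ is a tensor product of weak equivalences between cofibrant objects, so $(\id,e_{\uc})$ is a weak equivalence between cofibrant objects. By Ken Brown's Lemma, $\Phi(e_{\uc})\to\Phi(\id_{E_{\uc}})$ is therefore a weak equivalence. Finally, a map out of an identity arrow is just a map on sources, so $\Phi(\id_{E_{\uc}})\to\Phi(\varnothing)$ is a base change of the acyclic fibration
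\[
p_*\colon\Map(E_{\uc},E_d)\to\Map(E_{\uc},X_d).
\]
Hence the composite is also a weak equivalence.
\end{proof}

\subsection{The Retract}

\begin{theorem}\label{main}
Let $\M$ satisfy Convention~\ref{standing}; for example, let $\M$ be nice. Consider a pushout of $\fC$-colored operads in $\M$
\[
\xymatrix{A\ar[r]^f\ar[d] & B\ar[d]\\ P\ar[r]^g & Q}
\]
in which $A\to P$ is a cofibration. If $f$ is a weak equivalence between $\Sigma$-cofibrant operads, then so is $g$.
\end{theorem}

\begin{proof}
By Section~\ref{modules}, Proposition~\ref{comparison} applies in $\Seq$, that is, to left modules. Choose an acyclic fibration $Z\to P$ from a cell left $A$-module. The composite $Z\to P\to Q$ has an adjoint $f_!Z\to Q$. Apply part (2) of the proposition twice, first over $B$ and then over $A$, to get factorizations
\[
f_!Z\xrightarrow{\ \sim\ }N\xrightarrow{\ q\ }Q,
\qquad\qquad
Z\xrightarrow{\ \sim\ }E\xrightarrow{\ (p,e)\ }P\times_Q N
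\]
through cell modules, with $q$ and $(p,e)$ fibrations. Then $p$ is a fibration as well. By part (1) and two-out-of-three, $p$ and $e$ are weak equivalences, and $E$ and $N$ are cofibrant symmetric sequences.

Lemma~\ref{lifting} now makes $e$, $p$ and $q$ into maps of left $P$-modules. The actions of $P$ and $B$ on $q\colon N\to Q$ agree on $A$. So $q$ is a map of left $Q$-modules by Remark~\ref{actions}, and the resulting action on its target is the usual one.

As $I$ is cofibrant, there is a map $x\colon I\to E$ with $px=\eta_P$. By freeness there are a $P$-module map $s\colon P\to E$ with $s\eta_P=x$ and a $Q$-module map $t\colon Q\to N$ with $t\eta_Q=ex$. Consider the diagram
\[
\xymatrix{P\ar[r]^s\ar[d]_g & E\ar[r]^p\ar[d]^e & P\ar[d]^g\\
Q\ar[r]^t & N\ar[r]^q & Q.}
\]
On the free generators we have
\[
ps\eta_P=\eta_P,\qquad qt\eta_Q=qex=gpx=\eta_Q,\qquad tg\eta_P=ex=es\eta_P .
\]
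Therefore $ps=\id$, $qt=\id$ and $tg=es$. So $g$ is a retract of $e$, which is a weak equivalence between cofibrant symmetric sequences.
\end{proof}

\section{Where $\Sigma$-Cofibrancy Is Needed}

The $\Sigma$-cofibrancy of $A$ and $B$ enters the proof only through the adjoining of constants in Section~\ref{constants}. Dwyer's counterexample to left properness \cite[Section 4]{hry} occurs at exactly this step. Take one-colored operads in simplicial sets, and let $i$ be $\varnothing\to *$. Lemma~\ref{filtration} gives
\[
A[i,\alpha](0)=\coprod_{k\geq0}A(k)/\Sigma_k .
\]
Let $f$ be the weak equivalence from a $\Sigma$-cofibrant $E_\infty$-operad to the commutative operad. After the constant is adjoined, $f$ induces $\coprod_k B\Sigma_k\to\coprod_k *$ in arity zero, where $B\Sigma_k$ is the classifying space. This map kills $\pi_1(B\Sigma_2)$, so the hypothesis cannot be dropped from Lemma~\ref{onecell} or from Theorem~\ref{main}.

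\begin{thebibliography}{99}

\bibitem{bb} M. Batanin and C. Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. 32 (2017), 148--253.

\bibitem{bm03} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem{bm07} C. Berger and I. Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. 431 (2007), 31--58.

\bibitem{carmona} V. Carmona, \emph{Enveloping operads and applications}, arXiv:2407.18190.

\bibitem{em} A. Elmendorf and M. Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

\bibitem{fresse-book} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{fresse-props} B. Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. 17 (2010), 79--160.

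\bibitem{hry} P. Hackney, M. Robertson and D. Yau, \emph{Relative left properness of colored operads}, Algebr. Geom. Topol. 16 (2016), 2691--2714.

\bibitem{hry2} P. Hackney, M. Robertson and D. Yau, \emph{Shrinkability, relative left properness, and derived base change}, New York J. Math. 23 (2017), 83--117.

\bibitem{harper} J. E. Harper, \emph{Homotopy theory of modules over operads and non-$\Sigma$ operads in monoidal model categories}, J. Pure Appl. Algebra 214 (2010), 1407--1434.

\bibitem{hh} J. E. Harper and K. Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013), 1325--1416.

\bibitem{hovey} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{muro} F. Muro, \emph{Homotopy theory of non-symmetric operads, II: Change of base category and left properness}, Algebr. Geom. Topol. 14 (2014), 229--281; corrections in arXiv:1507.06644.

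\bibitem{rezk} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, PhD thesis, MIT, 1996.

\bibitem{spitzweck} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

\bibitem{wy} D. White and D. Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018), 153--203.

\bibitem{yalin} S. Yalin, \emph{Classifying spaces of algebras over a prop}, arXiv:1207.2964.

\end{thebibliography}

\end{document}
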